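# A Short Proof for $k$-Clustering on Sliding Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borassi, Epasto, Lattanzi, Vassilvitskii and Zadimoghaddam showed that metric $k$-clustering on a sliding window has a constant-factor approximation in space linear in $k$. We give a short, self-contained proof with better bounds. We run Meyerson's online facility location rule, restart it whenever its own spending reaches a budget, and remember the last two runs. The size and cost of the summary are then bounded by construction. The only probabilistic question is whether the two runs cover the window, and one application of Markov's inequality answers it.

## 1. Introduction

### The problem

Points $x_1,x_2,\dots$ of a metric space arrive one at a time. Points are distinguished by arrival time, and all nonzero distances lie in $[1,\Delta]$. At time $t$, the *window* $W$ consists of the last $\min(t,w)$ points. Fix a constant $p\ge1$ and write

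$$
\delta(x,y)=d(x,y)^p,\qquad \delta(x,C)=\min_{c\in C}\delta(x,c),\qquad \operatorname{cost}(Z,C)=\sum_{x\in Z}\delta(x,C).
$$

Let $\mathrm{OPT}$ be the minimum of $\operatorname{cost}(W,C)$ over $C\subseteq W$ with $|C|\le k$. The cases $p=1,2$ are $k$-median and $k$-means.

We use the model of Borassi et al. [2].

- Bounds $0<m\le \mathrm{OPT}\le M$ are known.
- The stream is independent of the algorithm's coins. The success probability refers to an arbitrary fixed time $t$.
- Storing a point or a number takes unit space, and evaluating a distance takes unit time.
- We are given an offline $\rho$-approximation algorithm ALG for weighted $k$-clustering, with $\rho=O(1)$, such as local search [9]. It chooses centers among its input points and takes time at most $T(n,k)$ on at most $n$ points, where $T(n,k)\ge n$.

Logarithms are base 2, and inside $O(\cdot)$ they are taken to be at least 1.

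### Previous results

Babcock et al. [1] gave a $2^{O(1/\varepsilon)}$-approximation for $k$-median in space $O(k\varepsilon^{-4}w^{2\varepsilon}\log^2w)$. Braverman et al. [3] gave a constant approximation in space $O(k^3\log^6 w)$ when costs are polynomially bounded. The first constant approximation with space linear in $k$ and polylogarithmic in the other parameters is the following.

**Theorem A** ([2, Theorem 3.4]). *For $\gamma\in(0,1)$, let*

$$B=(\log\Delta+\log w+\log M)\,\log^2(M/m)\,\log\big(\gamma^{-1}\log(M/m)\big).$$

*There is a sliding-window algorithm that outputs an $O(1)$-approximation with probability at least $1-\gamma$, using space $O(Bk\log\Delta)$ and update time $O\big(B\cdot T(O(k\log\Delta),k)\big)$.*

The statement in [2] abbreviates the solver's time to $T(k\log\Delta,k)$; its instances have $O(k\log\Delta)$ points. The approximation factor reported there is about $2^{8p+6}\rho$.

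Later work obtained $(1+\varepsilon)$-coresets, which are more accurate but need more machinery. Epasto et al. [7] treat Euclidean inputs. Woodruff, Zhong and Zhou [11] also treat general metrics on a finite grid. They use the Meyerson sketch from [2] as a subroutine and add online coreset sampling and merge-and-reduce. I know of no earlier proof of Theorem A simpler than the original.

### What is new

**Theorem 1.** *For $\gamma\in(0,1)$, let $N=(1+\lceil\log(M/m)\rceil)\lceil\log(1/\gamma)\rceil$. The algorithm of Section 2 has, in the worst case,*

- *space $O(Nk\log\Delta\log w)$,*
- *update time $O\big(N(k\log\Delta+\log w)\big)$,*
- *query time $O(N+k\log\Delta\log w)+T(O(k\log\Delta),k)$.*

*At any fixed time it outputs at most $k$ points of the window. With probability at least $1-\gamma$, their cost is at most $103\cdot48^p\rho\cdot\mathrm{OPT}$.*

Since $N\log w=O(B)$ and $T(n,k)\ge n$, Theorem 1 implies Theorem A for all parameter values, even if a query follows every update. The approximation factor is below $2^{8p+6}\rho$ for every $p\ge1$. For constant $\gamma$, and with $\Delta$, $M$ and $1/m$ polynomial in $w$, the space drops from $O(k\log^4w\log\log w)$ to $O(k\log^3w)$. Updates then take $O(k\log^2w)$ time, and they never call ALG.

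The main contribution is the simpler proof, which comes from simplifying the algorithm. I prove all the guarantees of Theorem A for this simpler algorithm and make no claim about the pseudocode in [2].

Like [2], we cut the stream into blocks and keep the last two. In [2], a block ends when an estimate of its *optimal clustering cost* becomes too large. Here it ends when *the sketch's own bill* becomes too large. As a result, no block is ever compared with its own optimum, and the partly expired block needs no probabilistic analysis. Sections 2 and 3 contain the whole argument and use no cited lemma. Section 4 compares the two proofs and credits the ingredients.

## 2. The algorithm

Put $L=k(2+\lceil\log\Delta\rceil)$.

**Meyerson's rule with price $f$** [10]. Start with an empty set $S$ of *facilities*, with $d(x,\emptyset)=\infty$. When $x$ arrives, let $q_x=\min\{1,\delta(x,S)/f\}$.

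- With probability $q_x$, *open* $x$: add it to $S$, assign it to $c(x)=x$, and pay $f$.
- Otherwise assign $x$ to a nearest facility $c(x)\in S$, and pay $\delta(x,c(x))$.

Assignments never change. Every payment is at most $f$. The *bill* is the total paid, namely $f|S|+\sum_x\delta(x,c(x))$.

**Blocks.** For each *guess* $\lambda=2^im$ with $0\le i\le\lceil\log(M/m)\rceil$, run $\lceil\log(1/\gamma)\rceil$ independent copies of the following procedure. There are $N$ copies in all.

> Run Meyerson's rule with price $f=3^p\lambda/L$. Once the bill is at least $8fL$, the current *block* of the stream is full. The next point starts a new block, with $S=\emptyset$ and bill $0$. Keep the start time, bill and facilities of the last two blocks only.

A block's bill is at most $8fL+f\le9fL$. So, whatever the coins do, the two stored blocks of a copy together satisfy

$$
\#\text{facilities}\le18L,\qquad \sum_x\delta(x,c(x))\le18fL=18\cdot3^p\lambda. \tag{1}
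$$

**Groups.** For each stored facility $c$ and each integer $0\le j\le\log w$, cut the sequence of points assigned to $c$ into consecutive *groups* of $2^j$ points. Keep a record of the last complete group and of the group being filled. A record holds only the group's size, the arrival time of its first point, and its point nearest to $c$.

**Query.** A copy *covers* the window if its stored blocks contain all of $W$. This can be read off their start times.

1. Choose a covering copy with the smallest guess. If there is none, output $\{x_t\}$ and stop.
2. For each facility $c$ of this copy, find the largest $j$ whose last complete group lies inside $W$. Let the *representative* $y_c$ be that group's point nearest to $c$, and give it weight $\omega_c=2^j$. Skip $c$ if there is no such $j$.
3. Output the result of ALG on the weighted representatives.

**Resources.** By (1), a copy stores $O(L)$ facilities with $O(\log w)$ records each. To process a point, it scans $O(L)$ facilities and updates or creates the $O(\log w)$ records of one facility. The storage of a discarded block is reused. A query inspects $N$ copies, reads $O(L\log w)$ records, and calls ALG once on at most $18L$ points, all in $W$. This gives the space and time bounds of Theorem 1.

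## 3. Proof of the approximation guarantee

Fix the query time $t$ and an optimal set of centers $C^*$ for $W$.

**Lemma 1.** *Meyerson's rule with price $f$, run without restarts on a fixed suffix of $W$, has expected bill at most $2(fL+3^p\,\mathrm{OPT})$.*

*Proof.* If $x$ is not opened, then $q_x<1$ and $x$ pays exactly $fq_x$. So its expected payment, given the past, is at most $2fq_x$. Summing over $x$, the expected bill is at most $2f$ times the expected number of openings. We show that this expected number is at most $L+3^p\,\mathrm{OPT}/f$.

Call $x$ *far* if $d(x,S)>3d(x,C^*)$ when it arrives. If $x$ is not far, then $q_x\le3^p\delta(x,C^*)/f$. Hence points that are not far account for at most $3^p\,\mathrm{OPT}/f$ openings in expectation.

Now suppose a far point $x$ is opened, and let $o$ be a nearest center to $x$ in $C^*$. Just before the opening,

$$d(o,S)\ge d(x,S)-d(x,o)>2d(x,o).$$

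Just after it, $d(o,S)\le d(x,o)$. So $d(o,S)$ drops to less than half its value. This quantity never increases and takes values in $\{0\}\cup[1,\Delta]\cup\{\infty\}$. It can therefore make such a drop once from $\infty$, once to $0$, and at most $\log\Delta$ times in between. As $|C^*|\le k$, at most $L$ far points are opened. ∎

**Lemma 2.** *A copy with guess $\lambda\ge\mathrm{OPT}$ covers the window with probability at least $1/2$.*

*Proof.* If no block starts inside $W$, the copy covers the window. Otherwise consider the first block that starts inside $W$. If the copy does not cover the window, then at least three blocks meet $W$, so at least two start inside $W$. The block under consideration must then be full by time $t$.

Condition on this block starting at time $s$. That event depends only on coins tossed before time $s$. The block is therefore a fresh run of Meyerson's rule on the fixed suffix $x_s,\dots,x_t$, stopped if its bill reaches $8fL$. By Lemma 1, the unstopped run has expected bill at most $2(fL+3^p\lambda)=4fL$. By Markov's inequality, the bill reaches $8fL$ with probability at most $1/2$. ∎

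For a facility $c$ of the chosen copy, let $W_c$ be the set of window points assigned to $c$. Taking $j=0$ shows that the query skips $c$ exactly when $W_c$ is empty. We ignore such facilities from now on.

**Lemma 3.** *We have $\omega_c\le|W_c|\le4\omega_c$ and $\omega_c\,\delta(y_c,c)\le\sum_{x\in W_c}\delta(x,c)$.*

*Proof.* The selected group consists of $\omega_c$ points of $W_c$, and $y_c$ is the nearest of them to $c$. This gives the first and last inequalities.

Suppose $|W_c|>4\omega_c$. Then $2\omega_c\le w$, so groups of size $2\omega_c$ are recorded. The last complete one lies among the last $4\omega_c$ points assigned to $c$, and all of those are in $W$. This contradicts the maximality of $j$. ∎

**Proof of Theorem 1.** Some guess lies in $[\mathrm{OPT},2\,\mathrm{OPT}]$. By Lemma 2 and independence, one of its copies covers the window with probability at least $1-\gamma$. Assume this happens. The chosen copy then has $\lambda\le2\,\mathrm{OPT}$, so (1) gives

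$$
A:=\sum_{x\in W}\delta(x,c(x))\le36\cdot3^p\,\mathrm{OPT}.
$$

The rest is deterministic. The triangle inequality and convexity give, for all points $x,y$ and every nonempty set $C$,

$$
\delta(x,C)\le2^{p-1}\big(\delta(x,y)+\delta(y,C)\big). \tag{2}
$$

By (2) and Lemma 3, moving every window point to its representative costs

$$
D:=\sum_{x\in W}\delta(x,y_{c(x)})
\le2^{p-1}\Big(A+\sum_c|W_c|\,\delta(c,y_c)\Big)
\le2^{p-1}\cdot5A\le90\cdot6^p\,\mathrm{OPT}.
$$

Let $H(C)=\sum_c\omega_c\,\delta(y_c,C)$ be the objective given to ALG. Apply (2) to each pair $x,y_{c(x)}$ in both orders, sum over $x\in W$, and use $\omega_c\le|W_c|\le4\omega_c$. For every $C$ this gives

$$
\operatorname{cost}(W,C)\le2^{p-1}\big(D+4H(C)\big),\qquad
H(C)\le2^{p-1}\big(D+\operatorname{cost}(W,C)\big). \tag{3}
$$

Replace each $o\in C^*$ by its nearest representative $o'$. Every representative $y$ has $d(y,o')\le d(y,o)+d(o,o')\le2d(y,o)$. So ALG's instance has a feasible solution of value at most $2^pH(C^*)$. By the second inequality in (3), the output $\widehat C$ satisfies

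$$
H(\widehat C)\le2^p\rho\,H(C^*)\le2^{2p-1}\rho\,(D+\mathrm{OPT}).
$$

The first inequality in (3) now yields

$$
\operatorname{cost}(W,\widehat C)\le2^{p-1}D+8^p\rho\,(D+\mathrm{OPT}). \tag{4}
$$

The right side is at most $(45\cdot12^p+91\cdot48^p\rho)\,\mathrm{OPT}\le103\cdot48^p\rho\cdot\mathrm{OPT}$. ∎

## 4. Comparison and credit

The proof in [2], including its appendices, uses twelve lemmas and six procedures. The table shows what replaces each part.

| In [2] | Here |
|---|---|
| Two nested grids of guesses, one for blocks and one inside each sketch | One grid |
| ALG decides at each update whether a block ends. This needs a cost estimator, block invariants and approximate monotonicity of the optimum. | A running sum is compared with a budget. |
| Sketch size and cost are bounded by a ring decomposition and a waiting-time calculation. A union bound makes all current sketches succeed. | Both bounds always hold, by (1). Lemma 1 is needed only at a single guess. |
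| Three auxiliary structures, for weights, replacement centers and suffix costs | One structure gives both the weights and centers inside the window. |
| Separate lemmas for reclustering, solving a sketch and composing a suffix with a sketch | Inequalities (3) and (4) |

The ingredients have the following sources.

- The opening rule, and the comparison of its cost with its number of openings, are due to Meyerson [10].
- The split in Lemma 1 into cheap openings and openings that halve a distance is a form of the classical ring argument. Cohen et al. [5] use this form to compare two runs of the rule.
- Ending a run when it exceeds a budget goes back to the insertion-only algorithm of Charikar, O'Callaghan and Panigrahy [4]. They raise the price and carry the summary forward, whereas we keep the price and start afresh.
- Keeping two blocks per guess, and replacing expired facilities by nearby window points, come from [2].
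- Choosing the smallest guess whose bounded summary still spans the window also appears in [7].
- The groups are a variant of the dyadic counters of Datar et al. [6], and the final reclustering calculation follows Guha et al. [8].

To my knowledge, the new steps are using the bill to delimit sliding-window blocks, the resulting reduction of the probabilistic analysis to Lemma 2, and reading both a weight and a representative from one group.

## 5. Two remarks on the assumptions

Neither remark is needed for Theorem 1.

**Unknown $m$ and $M$, and zero optimum.** We always have $\mathrm{OPT}=0$ or $1\le\mathrm{OPT}\le w\Delta^p$. Run the algorithm with $m=3^{-p}$ and $M=w\Delta^p$. Theorem 1 handles the second case. If $\mathrm{OPT}=0$, Lemma 2 applies to the smallest guess, so that guess is chosen with probability at least $1-\gamma$. Its price is $1/L<1$, so every point at positive distance from $S$ is opened. Then $A=D=0$, and by (4) the output has cost zero.

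**Unbounded aspect ratio.** Given $m$ and $M$, one can instead drop the assumption on distances. Take $L=k(2+\lceil\log w\rceil)$ and $f=2\cdot3^p\lambda/L$. In Lemma 1, put $a=(\mathrm{OPT}/w)^{1/p}$ and call $x$ far if $d(x,S)>3\max\{d(x,C^*),a\}$.

Points that are not far now account for at most $2\cdot3^p\,\mathrm{OPT}/f$ expected openings. A far opening with nearest optimal center $o$ requires $d(o,S)>2a$, more than halves $d(o,S)$, and leaves it at most $\mathrm{OPT}^{1/p}\le wa$. So each $o$ accounts for at most $1+\log w$ far openings.

For $\lambda\ge\mathrm{OPT}$, the expected bill is again at most $4fL$. The rest of the proof is unchanged, except that the cost bound in (1) doubles. Theorem 1 therefore holds with $\log w$ in place of $\log\Delta$ and twice the approximation factor.
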